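\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
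\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}

\title{Terminal Brauer log pairs of arbitrary index and their blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify terminal Brauer log pairs $(X,\beta)$ on excellent surfaces. The residue fields are arbitrary, and $\beta$ is any class of order prime to the residue characteristics. On arithmetic surfaces there are exactly five families. We also show that every point of a terminal pair has a unique $\beta$-twisted blowup, which we describe, and so classify Castelnuovo contractions. Chan and Ingalls had done this for arithmetic surfaces and classes of prime index greater than $5$.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program for maximal orders on surfaces was set up by Chan and Ingalls \cite{CI05} over an algebraically closed field, and was carried to higher dimensions in \cite{bMMP}. It depends only on the centre $X$ and on a Brauer class $\beta\in\Br K(X)$. In \cite{CI21}, Chan and Ingalls turned to arithmetic surfaces. For $\beta$ of prime index $\ell>5$, they classified the terminal pairs, proved a Castelnuovo contraction theorem, and showed that each closed point has a unique twisted blowup. They asked whether the classification extends to $\ell=2,3,5$. For composite index they bounded the singularities of the ramification locus on a regular surface, and left the classification open.

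In this paper we remove the restriction on the index, and also the restriction on the residue fields. A \emph{surface} will be a normal integral two-dimensional scheme which is quasi-projective over an excellent ring with a dualising complex. It is \emph{arithmetic} if its closed points have finite residue fields. A \emph{Brauer log pair} $(X,\beta)$ consists of a surface and a class $\beta\in\Br K(X)$ whose order is prime to the residue characteristics, as in \cite{CI21}. Along a curve $C$ on any normal model, $\beta$ has a residue $a_C(\beta)\in H^1(K(C),\bQ/\bZ)$. Its order is the \emph{ramification index} $e_C$. Ramification of the corresponding cyclic cover of $C$ is called \emph{secondary ramification}. Put
$$\Delta_{X,\beta}=\sum_{C\subset X}\Bigl(1-\frac1{e_C}\Bigr)C,\qquad K_{X,\beta}=K_X+\Delta_{X,\beta}.$$
The pair is \emph{terminal} if, for each proper birational $f\colon Y\to X$ with $Y$ normal, every exceptional curve has positive coefficient in $K_{Y,\beta}-f^*K_{X,\beta}$.

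Here is a short form of our classification in the arithmetic case.

\begin{theorem}\label{thm:introArith}
Let $(X,\beta)$ be a terminal Brauer log pair, and let $R$ be the henselisation of $X$ at a point with residue field $\bF_q$. Restrict $\beta$ to the fraction field of $R$. Then the secondary ramification has the same index $d$ on all ramification curves (put $d=1$ if there are none), and one of the following holds.
\begin{enumerate}
\item[I.] $R$ is regular ($m=1$) or a Hirzebruch-Jung singularity of determinant $m$ whose exceptional curves are defined over $\bF_q$. The class $\beta$ is unramified away from two curves, one at each end of the string, of indices $e_1,e_2\geq1$. Moreover $d=\gcd(e_1,e_2)$, and $\beta$ has order $m\lcm(e_1,e_2)$.
\item[II.] $R$ has type $\frac1m(1,1)$, and $\beta$ ramifies with index $d\geq2$ on two conjugate branches.
\item[III.] $R$ has type $\frac1m(1,1)$ with $m$ odd, and $\beta$ ramifies with index $2d$ on two conjugate branches.
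\item[IV.] $R$ has type $\frac1m(1,1+\frac m2)$ with $8\mid m$, and Frobenius reverses the exceptional string. The class $\beta$ is unramified away from two conjugate branches of index $d\geq 1$.
\item[V.] $R$ has type $\frac1m(1,2)$ with $m$ odd, $\beta$ ramifies with index $2$ on the image of a tacnode, and $d=2$.
\end{enumerate}
The integer $m$ and all indices are prime to $q$. We have $d\mid q-1$ in type I, and $d\mid q+1$ in types II--IV. Subject to these conditions, all cases occur.
\end{theorem}

Theorem~\ref{thm:arith} gives necessary and sufficient conditions on $\beta$ in each type. It answers the question of Chan and Ingalls: their list remains valid for $\ell=3,5$, and needs exactly two more entries for $\ell=2$ (Corollary~\ref{cor:prime}). We derive it from a classification over all residue fields, Theorem~\ref{thm:general}, which has the following consequence.

\begin{theorem}\label{thm:introGeneral}
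Let $(X,\beta)$ be a terminal Brauer log pair. The strict henselisation of $X$ at any point is the quotient of a regular local ring by a finite group $G<GL_2$ of order prime to the residue characteristic. Either $G$ is abelian, or $G=\mu_m\times D_8$, where $m$ is odd and $D_8$ is the dihedral reflection group of order $8$.
\end{theorem}

Our second main result says that twisted blowups exist in complete generality, and have the universal property familiar from regular surfaces.

\begin{theorem}[see Theorems~\ref{thm:blowup} and~\ref{thm:shape}]\label{thm:introBlowup}
Let $(X,\beta)$ be a terminal Brauer log pair and $x$ a point of $X$. There is a unique proper birational morphism $f\colon Y\to X$ such that $(Y,\beta)$ is terminal and the exceptional locus is an irreducible curve over $x$. Every terminal model over $X$ which is not an isomorphism over $x$ factors through $f$. The surface $Y$ has at most two singular points over $x$.
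\end{theorem}

Zariski factorisation follows at once. The Castelnuovo contraction theorem also holds in any index. It is really a statement about log terminal surfaces and needs no classification; we include the proof as Theorem~\ref{thm:Castelnuovo}.

\begin{example}
Let $q\equiv1\pmod 6$ be prime, and let $a\in\bZ_q^\times$ reduce to a generator of $\bF_q^\times$. On $X=\Spec\bZ_q[t]$, let $\beta$ be the sum of the quaternion symbol $(a,q)$ and the cubic symbol $(a,t)$. At the point $q=t=0$ we have type I, with $m=d=1$ and $(e_1,e_2)=(2,3)$. So $\beta$ is terminal there, although it ramifies locally on both branches of a node without secondary ramification. The twisted blowup is the weighted blowup with weights $(2,3)$. It has two singular points, of determinants $2$ and $3$. In prime index, neither of these things happens at a regular point with rational branches.
\end{example}

We do not use the fan calculus of \cite{CI21} or the list of log terminal dual graphs. Instead we show that a terminal class is given by a cocycle of roots of unity on a regular Galois cover. All ramification indices can be read from this cocycle, whether or not there is secondary ramification. Several ingredients have well-known ancestors. Such covers appear for orders of global dimension two in \cite{Art86,RV89,FIOS}, and Lieblich \cite{Lie} studied ramification on arithmetic surfaces by means of root stacks. Our criterion for being terminal (Theorem~\ref{thm:criterion}) combines the Reid--Tai age argument, in the valuative form of \cite{IR}, with an arithmetic version of Schur's regular elements for a $2$-cocycle. The main estimate (Proposition~\ref{prop:mult}) is a twisted form of the multiplicity criterion for canonical surface pairs \cite[Theorem~4.5]{KM}.

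Classes whose order is divisible by a residue characteristic lie outside the framework of \cite{CI21}, and we do not classify them. In the last section we show that Theorem~\ref{thm:introBlowup} fails for them if the boundary is defined by the same formula.

\begin{notation}
A \emph{point} of a surface has codimension two, and all birational models are normal. From now on, $R$ is an excellent normal two-dimensional Hensel local domain with fraction field $K$ and residue field $\kappa$. We write $p$ for the characteristic exponent of $\kappa$, $k$ for its separable closure, and $G_\kappa=\Gal(k/\kappa)$. For a torsion abelian group $M$, the prime-to-$p$ part is $M'$. As a matrix group, $\mu_m$ consists of scalars, and $\frac1m(a,b)=\{\diag(\zeta^a,\zeta^b):\zeta^m=1\}$.
\end{notation}

\section{Discrepancy}

In this section we set up the local problem, following \cite[Section~3]{CI21}, and record two standard facts about log terminal singularities.

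Weil divisors are pulled back in the sense of Mumford. Let $F$ be an exceptional curve of $f\colon Y\to X$, and $\Delta$ a $\bQ$-divisor on $X$. We write $\delta_F(\Delta)$ for one plus the coefficient of $F$ in $K_Y-f^*(K_X+\Delta)$. The coefficient of $F$ in $K_{Y,\beta}-f^*K_{X,\beta}$ is the \emph{b-discrepancy} $\delta_F(\Delta_{X,\beta})-1/e_F$.

Henselising at a point $x$ does not change the exceptional curves over $x$ or their ramification indices. The index along a branch $C$ through $x$ may drop, say from $e_Cg_C$ to $e_C$. A \emph{localised Brauer class} $(\beta,g)$ on $R$ therefore consists of $\beta\in\Br(K)'$ and positive integers $g_C$ prime to $p$, almost all equal to $1$. Its boundary is
$$\sum_C\Bigl(1-\frac1{e_Cg_C}\Bigr)C=\Delta_\beta+H_g,\qquad \Delta_\beta=\sum_C\Bigl(1-\frac1{e_C}\Bigr)C,\quad H_g=\sum_C\frac1{e_C}\Bigl(1-\frac1{g_C}\Bigr)C.$$
For an effective $\bQ$-divisor $H$ on $\Spec R$, put
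$$b_F(H)=\delta_F(\Delta_\beta+H)-\frac1{e_F}.$$
Then $(\beta,g)$ is \emph{terminal} if $b_F(H_g)>0$ for all exceptional $F$. A Brauer log pair is terminal precisely when all its localised classes are. We call $\beta$ terminal if $(\beta,1)$ is. Since $b_F(0)\geq b_F(H_g)$, this holds whenever $(\beta,g)$ is terminal.

\begin{lemma}\label{lem:contract}
Let $E_1,\dots,E_n$ be a connected negative definite configuration of projective curves in the regular locus of a surface $W$. Suppose that $B=\sum b_iE_i$ satisfies $b_i<1$ and $(K_W+B).E_i\leq0$ for all $i$. Then $\bigcup E_i$ contracts to a rational singularity.
\end{lemma}
\begin{proof}
Let $\cZ$ be the fundamental cycle. By Artin's criterion, in the form \cite[Theorem~27.1]{Lip}, it suffices to show $\chi(\cO_\cZ)>0$. All coefficients of $\cZ-B$ are positive, and the numbers $\cZ.E_i$ are non-positive and not all zero. Hence $-2\chi(\cO_\cZ)=(K_W+\cZ).\cZ\leq(\cZ-B).\cZ<0$.
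\end{proof}

\begin{lemma}\label{lem:rational}
Let $S$ be an excellent normal strictly Hensel local domain of dimension two, with fraction field $L$. Suppose some effective $\Delta$ has $\delta_F(\Delta)>0$ for all exceptional $F$. Then $\Cl S$ is finite, and a class in $\Br(L)'$ which is unramified along all curves of $\Spec S$ is zero.
\end{lemma}
\begin{proof}
Let $W\to\Spec S$ be a resolution whose exceptional locus has simple normal crossings. By Lemma~\ref{lem:contract}, $S$ is a rational singularity. So $\Cl S$ is finite \cite[Proposition~17.1]{Lip}, and the exceptional curves form a tree of curves of genus zero.

Suppose that the class, of order $n$, ramifies on $W$. Choose a ramification curve $F$ which meets the others at most in one point $P$. Secondary ramification cancels at every closed point \cite[\S1]{Kato}. Hence the residue along $F$ is the Kummer class of a function $h$ with $\dv h=aP+nD$. The degree of $P$ is a power of $p$, so $n\mid a$. Divisors of degree zero on $F$ are principal and constants are $n$-th powers, so $h$ is an $n$-th power. This is a contradiction. By purity the class lies in $\Br W$. This group vanishes for a regular surface which is proper and birational over a strictly Hensel local ring \cite[Corollary~1.10]{COP}.
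\end{proof}

\section{Ramification on Galois covers}

In this section we compute the ramification of a Brauer class which is given by a cocycle of roots of unity.

Let $K^{sh}$ be the fraction field of the strict henselisation $R^{sh}$. A \emph{cover} of $R$ is its normalisation $S$ in a Galois extension $L/K$ containing $K^{sh}$, such that $G=\Gal(L/K^{sh})$ is finite of order prime to $p$. Then $(S,\fm)$ is strictly Hensel local with residue field $k$. We write $\pi\colon\Spec S\to\Spec R$ and $\Gamma=\Gal(L/K)$, so that $\Gamma/G=G_\kappa$.

\begin{definition}
A cover is \emph{adapted} to $\beta$ if its ramification index along each curve $C\subset\Spec R$ is $e_C$. A \emph{chart} for $\beta$ is a regular adapted cover.
\end{definition}

A chart is unique if it exists. Indeed, the compositum of two charts is unramified in codimension one over each by Abhyankar's lemma, so it equals each by purity.

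Let $F$ be a curve on some model of $\Spec R$, and $w$ a normalised valuation of $L$ above it. We write $\Gamma_w$ and $I_w$ for its decomposition and inertia groups. The group $I_w\leq G$ is cyclic, and its order $r$ is the ramification index of $w$ over $F$. Suppose that $F$ is exceptional and $S$ is adapted. All ramification is tame, so the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:RH}
r\,b_F(H)=\delta_w-w(\pi^*H)-\frac r{e_F},
\end{equation}
where $\delta_w$ is computed on $\Spec S$ with zero boundary.

Let $\mu<S^\times$ be the group of roots of unity of order prime to $p$. The quotient $S^\times/\mu$ is uniquely divisible by integers prime to $p$, so $H^2(\Gamma,\mu)=H^2(\Gamma,S^\times)'$. Suppose that $\beta$ is the image of a class in this group, and let
$$1\to\mu\to\hat\Gamma\to\Gamma\to1$$
be the corresponding extension. Hats will denote lifts and preimages. Note that $\mu$ is central in $\hat G$.

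Let $J\leq G$ be a subgroup with $\hat J$ abelian, for instance a cyclic subgroup. Let $T_J$ be the set of homomorphisms $\hat J\to\mu$ which are the identity on $\mu$. As $\mu$ is divisible, $T_J$ is a torsor under $J^\vee=\Hom(J,\mu)$, which we write additively. The normaliser of $J$ in $\Gamma$ acts on $T_J$, and compatibly on $J^\vee$, by
$$(\sigma\psi)(\hat\gamma)=\sigma\bigl(\psi(\hat\sigma^{-1}\hat\gamma\hat\sigma)\bigr).$$
Let $\Gamma(J)$ be the subgroup of the normaliser which acts trivially on $J^\vee$. It acts on $T_J$ by translations, so we obtain a homomorphism
$$c_J\colon\Gamma(J)\to J^\vee.$$
Three properties are immediate. The map $c_J$ is additive in the extension class. If $J'\leq J$, then $\Gamma(J)\leq\Gamma(J')$ and $c_{J'}(\sigma)=c_J(\sigma)|_{J'}$. If $\sigma\in G$ centralises $J$, then $c_J(\sigma)(\gamma)$ is the commutator $\hat\sigma^{-1}\hat\gamma\hat\sigma\hat\gamma^{-1}$.

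\begin{proposition}\label{prop:residue}
Let $F$ be any curve, exceptional or not, and put $I=I_w$. Then $\Gamma_w\leq\Gamma(I)$. Up to sign, the residue $a_F(\beta)$ is the character $c_I\colon\Gamma_w/I\to I^\vee\simeq\frac1r\bZ/\bZ$. In particular $e_F=|c_I(\Gamma_w)|$ divides $r$, and $r/e_F$ is the order of the largest subgroup $J\leq I$ with $c_J(\Gamma_w)=0$.
\end{proposition}
\begin{proof}
The action of $I$ on a uniformiser defines a generator of $I^\vee$ which is fixed by $\Gamma_w$. This gives the first assertion and the isomorphism.

Let $\mathcal D$ be the tame Galois group of the henselisation of $K$ at $F$, and $\mathcal I$ its inertia subgroup. Up to sign, the residue map is the Hochschild--Serre map
$$H^2(\mathcal D,\mu)\to H^1\bigl(\mathcal D/\mathcal I,\Hom(\mathcal I,\mu)\bigr)=H^1(K(F),\bQ/\bZ)';$$
see \cite[\S1.4]{CS}. This map sends an extension to the class of the torsor of its splittings over $\mathcal I$. Our extension is inflated from $\Gamma_w$, so this torsor is induced from $T_I$ along the inclusion $I^\vee\to\Hom(\mathcal I,\mu)$. Its class is therefore $c_I$. Finally, $J$ is the annihilator of $c_I(\Gamma_w)$.
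\end{proof}

For the rest of this section, let $S$ be regular. Then $L^\times/S^\times=\Div S$ is a permutation module, so it has no $H^1$, and $H^2(\Gamma,\mu)$ is a subgroup of $\Br K$. The group $\Gamma$ acts semilinearly on $V=\fm/\fm^2$, and $G$ acts linearly and faithfully. By averaging, each abelian subgroup of $G$ admits \emph{eigenparameters}, that is, a regular system of parameters consisting of eigenvectors.

Let $Z\leq G$ be the subgroup of scalars, and $z=|Z|$. Let $\bP$ be the exceptional line of the blowup of $\fm$, and let $E$ be the exceptional curve over $R$ which lies below $\bP$. The decomposition and inertia groups of $\bP$ are $\Gamma$ and $Z$, so
\begin{equation}\label{eq:eE}
e_E=|c_Z(\Gamma)|.
\end{equation}
As $k$ is separably closed, the closed points $P\in\bP$ correspond to the lines in $V\otimes_k\bar k$. We write $\Gamma_P$ and $G_P$ for their stabilisers.

\begin{lemma}\label{lem:centraliser}
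If $J\leq Z$, then $\Gamma(J)=\Gamma$. For $P\in\bP$, the group $G_P$ is abelian. If $J\leq G_P$, then $\Gamma_P\leq\Gamma(J)$, with equality when $J\not\leq Z$.
\end{lemma}
\begin{proof}
The group $G_P$ is diagonalisable by Maschke's theorem. The definition of $\Gamma(J)$ makes sense for any abelian $J\leq G$. An element $\sigma$ of the normaliser of $J$ carries the $\chi$-eigenspace of $J$ in $V$ to the $\sigma\chi$-eigenspace, and the eigencharacters generate $J^\vee$. So $\sigma\in\Gamma(J)$ if and only if $\sigma$ preserves each eigenspace. This gives $\Gamma(Z)=\Gamma$ and $\Gamma_P\leq\Gamma(G_P)$, and these statements pass to subgroups. If $J\leq G_P$ is not scalar, then $P$ is one of its eigenspaces, so $\Gamma(J)\leq\Gamma_P$.
\end{proof}

\begin{definition}
A cyclic subgroup $J\leq G$ is \emph{untwisted} if $c_J=0$. The class $\beta\in H^2(\Gamma,\mu)$ is \emph{fully twisted} if no non-trivial cyclic subgroup of $G$ is untwisted.
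\end{definition}

\begin{lemma}\label{lem:adapted}
If $\beta$ is fully twisted, then $c_Z$ is surjective, $e_E=z$, and $S$ is adapted to $\beta$.
\end{lemma}
\begin{proof}
The annihilator of $c_Z(\Gamma)$ is untwisted, hence trivial. So $c_Z$ is surjective, and $e_E=z$ by \eqref{eq:eE}. Let $w$ be a curve in $\Spec S$, and $1\neq J\leq I_w$. In eigenparameters we see that $w$ is the only curve fixed pointwise by $J$. Thus $\Gamma(J)=\Gamma_w$ and $c_J(\Gamma_w)\neq0$. Now apply Proposition~\ref{prop:residue}.
\end{proof}

\section{A criterion for terminal Brauer classes}

In this section we turn the terminal condition into group theory. Given a chart and a $\bQ$-divisor $H$ on $\Spec R$, we write $\mult H$ for the multiplicity of $\pi^*H$ at $\fm$.

\begin{theorem}\label{thm:criterion}
A localised Brauer class $(\beta,g)$ is terminal if and only if $\beta$ has a chart, $\beta$ is fully twisted on it, and $\mult H_g<1$.
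\end{theorem}

The non-zero coefficients of $\pi^*H_g$ are the numbers $1-1/g_C\geq\frac12$. So the last condition says that at most one $g_C$ exceeds $1$, and that the reduced preimage of this $C$ is a regular curve. The proof of the theorem occupies the rest of the section.

\begin{proposition}\label{prop:chart}
If $\beta$ has a chart, then $\beta\in H^2(\Gamma,\mu)$. If $\beta$ is terminal, then it has a chart, and $[G,G]$ is abelian.
\end{proposition}
\begin{proof}
Suppose that $\beta$ is terminal. By Lemma~\ref{lem:rational}, $\Cl R^{sh}$ is finite. Give each curve of $\Spec R^{sh}$ the index $e_C$ of its image in $\Spec R$, and put $\Lambda=\bigoplus\frac1{e_C}\bZ C$. Let $L_1$ be obtained from $K^{sh}$ by adjoining all $h^{1/n}$ with $n$ prime to $p$ and $\frac1n\dv h\in\Lambda$. Units are $n$-th powers, so $L_1/K^{sh}$ is abelian, with group dual to the finite group $(\Lambda/\text{principal divisors})'$. Some $p$-power multiple of $\frac1{e_C}C$ lies in this group, so the ramification index along $C$ is exactly $e_C$. The construction is canonical, so $L_1/K$ is Galois. We obtain an adapted cover $S_1$.

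By \eqref{eq:RH}, Lemma~\ref{lem:rational} applies to $S_1$ with zero boundary. Repeat the construction on $S_1$ with all indices equal to $1$. This gives an adapted cover $S_2$, abelian over $S_1$, such that $(\Cl S_1)'\to\Cl S_2$ is zero. Let $\Gamma_1,\Gamma_2$ be the Galois groups of these covers over $K$.

The restriction of $\beta$ to $L_1$ is unramified along all curves of $\Spec S_1$, so it is zero by Lemma~\ref{lem:rational}. Hence $\beta$ is represented by a cocycle $u\in Z^2(\Gamma_1,L_1^\times)$. We claim that $\dv u$ has trivial class in
$$H^2(\Gamma_1,\Div S_1)=\bigoplus_C\Hom(\Gamma_{1,w},\bQ/\bZ),$$
where one $w$ is chosen above each curve $C\subset\Spec R$. Inflation of characters is injective. So we may compute the component at $C$ after henselising at $w$ and adjoining the maximal unramified extension $K_C^{nr}$. There $\beta$ is also represented by a cocycle with values in $(K_C^{nr})^\times$, and on this group $w=e_C\ord_C$. The component is thus $e_C\,a_C(\beta)=0$, as claimed.

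Write $\dv u=\partial D$ for a $1$-cochain $D$. Choose a power $N$ of $p$ which kills the $p$-part of $\Cl S_1$ and satisfies $N\beta=\beta$. On $S_2$ we have $ND=\dv h$ for a $1$-cochain $h$. Then $u^N/\partial h$ is a cocycle with values in $S_2^\times$ which represents $\beta$. So $\beta$ comes from $H^2(\Gamma_2,\mu)$.

Proposition~\ref{prop:residue} now gives $e_F\mid r$ for every exceptional $F$. By \eqref{eq:RH}, $\delta_w>r/e_F\geq1$ for every exceptional curve $w$ over $S_2$. Exceptional curves of a minimal resolution have $\delta_w\leq1$, so $S_2$ is regular. It is therefore a chart, and its group $G$ is an extension of one abelian group by another.

For the first assertion, run the cocycle argument with $S_1=S_2$ equal to the given chart.
\end{proof}

\begin{lemma}\label{lem:age}
A terminal class $\beta$ is fully twisted on its chart.
\end{lemma}
\begin{proof}
Suppose that $J$ is untwisted of order $n>1$. Choose eigenparameters $s,t$ with characters $a\theta,b\theta$, where $\theta$ generates $J^\vee$ and $0\leq a,b<n$. Then $\gcd(a,b,n)=1$. By Proposition~\ref{prop:residue}, any valuation $w$ with $J\leq I_w$ has $r/e_F\geq n$.

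If $ab=0$, then $J$ fixes a curve of $\Spec S$ pointwise. This contradicts the fact that $S$ is adapted. Otherwise, replacing $\theta$ by $-\theta$ if necessary, we may assume $a+b\leq n$. Replacing $\theta$ by $\gcd(a,b)\theta$, we may also assume $\gcd(a,b)=1$. Let $w$ be the monomial valuation with $w(s)=a$ and $w(t)=b$. The group $J$ fixes $w$ and acts trivially on its residue field $k(s^b/t^a)$. Now \eqref{eq:RH} gives $r\,b_F(0)\leq a+b-n\leq0$, a contradiction.
\end{proof}

We turn to the converse. Suppose that $\beta$ is fully twisted on its chart. Let $F$ be an exceptional curve and $w$ a valuation above it. Blow up the centre of $w$ repeatedly, starting from $\Spec S$. This gives infinitely near points $x_1=\fm,x_2,\dots,x_l$, with $w$ the order of vanishing at $x_l$. Put $m_i=w(\fm_{x_i})$. Let $\Gamma_i$ now denote the stabiliser of $x_i$, and put $N_i=[\Gamma:\Gamma_i]$. Thus $\Gamma=\Gamma_1\geq\dots\geq\Gamma_l=\Gamma_w$. The next lemma says that $e_F$ can only be small if these points have large orbits.

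\begin{lemma}\label{lem:orbits}
We have $\displaystyle 1+\sum_{i=1}^lm_i\Bigl(1-\frac1{N_i}\Bigr)\geq\frac r{e_F}$.
\end{lemma}
\begin{proof}
Let $J\leq I_w$ be the subgroup of order $n=r/e_F$ in Proposition~\ref{prop:residue}. We may assume $n>1$. Then $\ker c_J$ contains $\Gamma_l$ but not $\Gamma_1$. Let $j\geq2$ be minimal with $\Gamma_j\leq\ker c_J$. It suffices to prove
$$N_j\geq n\qquad\text{and}\qquad\sum_{i\geq j}m_i\geq n,$$
since the left hand side in the lemma is then at least $1+n(1-\frac1n)=n$. The group $J$ fixes every $x_i$, so $\Gamma_2\leq\Gamma(J)$ by Lemma~\ref{lem:centraliser}.

Let $B\leq J$ be the annihilator of $c_J(\Gamma_2)$. Then $[\Gamma_2:\Gamma_j]\geq|c_J(\Gamma_2)|=n/|B|$. If $B$ were not scalar, we would have $\Gamma(B)=\Gamma_2$, and $B$ would be untwisted. So $B\leq Z$, and $c_B\colon\Gamma\to B^\vee$ is surjective. It kills $\Gamma_2$, so $[\Gamma:\Gamma_2]\geq|B|$. This proves $N_j\geq n$.

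The residue fields of the $x_i$ are purely inseparable over $k$, so $J$ acts linearly on their cotangent spaces. We claim that it acts by scalars at $x_{j-1}$. If $j=2$, this holds because $J=B$. Suppose that $j\geq3$ and the claim fails. Then $x_j$, being fixed by $J$, is one of the two eigenlines of $J$ at $x_{j-1}$. Both are preserved by $\Gamma_{j-1}\leq\Gamma(J)$. Hence $\Gamma_{j-1}=\Gamma_j$, contrary to the choice of $j$.

So $J$ acts trivially on the exceptional line over $x_{j-1}$. Lift a uniformiser of this line at $x_j$ and average over $J$. We obtain a $J$-invariant element $t\in\fm_{x_j}\setminus\fm_{x_j}^2$. Since $J\leq I_w$, the value $w(t)$ is a positive multiple of $n$. The curve $t=0$ is regular, so $w(t)\leq\sum_{i\geq j}m_i$.
\end{proof}

\begin{proposition}\label{prop:mult}
Suppose that $\beta$ is fully twisted on its chart, and let $H$ be an effective $\bQ$-divisor on $\Spec R$. Let $h_i$ be the multiplicity at $x_i$ of the strict transform of $\pi^*H$. Then
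$$z\,b_E(H)=1-\mult H,\qquad N_ih_i\leq\mult H,\qquad r\,b_F(H)\geq\sum_{i=1}^lm_i\Bigl(\frac1{N_i}-h_i\Bigr).$$
In particular, all $b_F(H)$ are non-negative if and only if $\mult H\leq1$, and all are positive if and only if $\mult H<1$.
\end{proposition}
\begin{proof}
The first formula follows from \eqref{eq:RH} and Lemma~\ref{lem:adapted}. After blowing up $x_i$, the multiplicities of the strict transform at the points of the exceptional line have sum at most $h_i$. Since $\pi^*H$ is $\Gamma$-invariant, $[\Gamma_i:\Gamma_{i+1}]\,h_{i+1}\leq h_i$. This gives the second formula. Finally, $\delta_w=1+\sum m_i$ and $w(\pi^*H)=\sum m_ih_i$. So the third formula follows from \eqref{eq:RH} and Lemma~\ref{lem:orbits}.
\end{proof}

Theorem~\ref{thm:criterion} follows from Proposition~\ref{prop:chart}, Lemma~\ref{lem:age}, and Proposition~\ref{prop:mult} with $H=H_g$.

\section{Terminal Brauer log pairs of arbitrary index}

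In this section we determine the fully twisted classes, over any residue field. We first introduce the invariants needed to state the result.

Let $A\leq G$ be abelian. Commutators in $\hat A$ define an alternating pairing $A\times A\to\mu$. Let $d=d_A$ be its order. As $A$ has two generators, the radical of the pairing is the group $A^d$ of $d$-th powers, and $A/A^d\simeq(\bZ/d)^2$. So in eigenparameters, $A$ contains all diagonal matrices of order dividing $d$, and $A$ consists of the diagonal matrices whose $d$-th power lies in $A^d$. The torsor $T_{A^d}$ is defined, and $A$ acts trivially on it.

The integer $d$ measures secondary ramification. Indeed, let $C\subset\Spec R$ be a ramification curve of a class with chart $S$. A curve above $C$ is the fixed curve of a group of reflections $I$. Its stabiliser in $G$ is $A=G_P$, where $P$ is its tangent direction. By Proposition~\ref{prop:residue}, the secondary ramification on $C$ has index
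$$|c_I(A)|=[I:I\cap A^d]=[I:I^d]=d_A.$$

Suppose next that $G=\mu_m\times D_8$ with $m$ odd. Then $z=2m$, and $G$ has a unique cyclic subgroup $A_0=\frac1{4m}(1,2m+1)$ of index two. Let $w'$ be the monomial valuation with weights $(1,2m+1)$ in eigenparameters $s,t$ for $A_0$. We write $E'$ for the exceptional curve over $R$ below $w'$.

\begin{theorem}\label{thm:general}
A localised Brauer class $(\beta,g)$ on $R$ is terminal if and only if $\beta$ has a chart and one of the following holds.
\begin{enumerate}
\item $G$ is abelian, and $G_\kappa$ acts transitively on $T_{G^d}$, where $d=d_G$. At most one $g_C$ exceeds $1$, and the reduced preimage of this $C$ in the chart is a regular curve.
\item $G=\mu_m\times D_8$ with $m$ odd, and all $g_C=1$. The class $\beta$ has non-trivial secondary ramification, $e_E=2m$, and $e_{E'}$ is even.
\end{enumerate}
\end{theorem}

For $P\in\bP$, put $A=G_P$ and $d=d_A$, and let $B_P\leq A^d$ be the annihilator of $c_{A^d}(\Gamma_P)$. A cyclic subgroup $J\leq A$ has $c_J(A)=0$ if and only if $J\leq A^d$. Hence
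\begin{equation}\label{eq:BP}
c_J(\Gamma_P)=0\iff J\leq B_P.
\end{equation}
In particular,
\begin{equation}\label{eq:BZ}
|B_P\cap Z|=[Z^\vee:c_Z(\Gamma_P)].
\end{equation}
Every cyclic subgroup of $G$ lies in some $G_P$. So Lemma~\ref{lem:centraliser} and \eqref{eq:BP} give the following.

\begin{lemma}\label{lem:test}
The class $\beta$ is fully twisted if and only if $c_Z$ is surjective and $B_P\leq Z$ for all $P\in\bP$.
\end{lemma}

We deal first with abelian groups.

\begin{lemma}\label{lem:abelian}
If $G$ is abelian, then $\beta$ is fully twisted if and only if $\Gamma$ is transitive on $T_{G^d}$.
\end{lemma}
\begin{proof}
If $G=Z$, then $d=1$, and both conditions say that $c_Z$ is surjective. Otherwise, let $P$ be an eigenline of $G$, and put $B=B_P$. The subgroups $\Gamma_P$ and $B$ are normal in $\Gamma$, and $[\Gamma:\Gamma_P]\leq2$. Restriction identifies $T_{G^d}/\Gamma_P$ with $T_B$. So $\Gamma$ is transitive on $T_{G^d}$ if and only if it is transitive on $T_B$.

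If $\beta$ is fully twisted, this holds by Lemma~\ref{lem:test}. Conversely, suppose it holds. Then $|B|\leq2$, so $\Gamma(B)=\Gamma$, and transitivity shows that $c_B\neq0$ if $B\neq1$. By \eqref{eq:BP}, every untwisted subgroup lies in $B$. So $\beta$ is fully twisted.
\end{proof}

\begin{lemma}\label{lem:nonabelian}
If $G$ is non-abelian and $\beta$ is fully twisted, then $G=\mu_m\times D_8$ with $m$ odd, and $c_Z(G)\neq0$.
\end{lemma}
\begin{proof}
The class $\beta$ is terminal by Theorem~\ref{thm:criterion}, so $[G,G]$ is abelian by Proposition~\ref{prop:chart}. Its image in $PGL_2$ is therefore cyclic. A finite subgroup of $PGL_2$ of order prime to $p$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral. The last three have non-cyclic commutator subgroups. Hence $G/Z$ is dihedral, of order $2h\geq4$. Write $c=c_Z$. Since $c(Z)=0$ and $Z^\vee$ is cyclic, we have $|c(G)|\leq2$.

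Let $A\leq G$ be the preimage of a cyclic subgroup of order $h$, and $P$ an eigenline of $A$. Then $A=G_P$, and any $\tau\in G\setminus A$ interchanges the two eigenlines. The normaliser of $A$ in $\Gamma$ is $\Gamma_PG$, and $\Gamma_P$ has index two in it. As $A$ is generated by $Z$ and one more element, $d=d_A$ equals $|c(A)|\leq2$.

For $\sigma\in\Gamma_P$, the commutator of $\tau$ and $\sigma$ lies in $G\cap\Gamma_P=A$, where $c_{A^d}$ vanishes. So the character $c_{A^d}(\sigma)$ is $\tau$-invariant. It follows that $B_P$ contains the commutators of $\tau$ with $A^d$, that is,
\begin{equation}\label{eq:comm}
\diag(\zeta^d,\zeta^{-d})\in B_P\quad\text{whenever }\zeta^h=1.
\end{equation}
Since $B_P\leq Z$, we get $h\mid 2d$.

Suppose that $h>2$. Then $h=4$, $d=2$, and $-1\in B_P$. On the other hand, $A$ is unique, so $\Gamma=\Gamma_PG$. Also $c(G)=c(A)$. Hence $c(\Gamma_P)=Z^\vee$, contradicting \eqref{eq:BZ}.

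So $h=2$, and $\Gamma$ permutes the three choices of $A$. If $c(G)=0$, choose $A$ in an orbit of odd size. If $c(G)\neq0$, choose $A=G\cap\ker c$, which is normal in $\Gamma$. In both cases $d=1$ and $[\Gamma:\Gamma_PG]$ is odd. By \eqref{eq:comm} and \eqref{eq:BZ}, $c(\Gamma_P)$ has even index in $Z^\vee$, whereas $c(\Gamma_PG)$ has odd index. So $c(G)\not\leq c(\Gamma_P)$. In particular $c(G)\neq0$, and $Z^\vee=c(\Gamma_P)\oplus c(G)$. This group is cyclic, so $z=2m$ with $m$ odd.

The group $G$ is nilpotent, so it is the product of $\mu_m$ and a non-abelian group of order $8$. The other two choices of $A$ have $d=2$, so they contain Klein four-groups. The group of order $8$ is thus $D_8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We apply Theorem~\ref{thm:criterion}. Lemma~\ref{lem:abelian} settles the abelian case. By Lemma~\ref{lem:nonabelian}, it remains to consider $G=\mu_m\times D_8$. This group fixes no point of $\bP$, and so preserves no regular curve. Thus $\mult H_g<1$ means that all $g_C=1$.

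The non-scalar groups $G_P$ are $A_0$ and two groups $A_1,A_2$ of the form $\mu_m\times\{\pm1\}^2$, which contain the reflections. As $A_0$ is cyclic, $c_Z(A_0)=0$. So $c_Z(G)\neq0$ if and only if there is secondary ramification, and in that case $d_{A_1}=d_{A_2}=2$. This condition is necessary by Lemma~\ref{lem:nonabelian}. When it holds, $B_P\leq A_i^2=\mu_m$ at the eigenlines of $A_1$ and $A_2$.

Let $P$ be the centre of $w'$ on $\bP$. It is an eigenline of $A_0$, conjugate under $G$ to the other one. The inertia group of $w'$ is $A_0$, and we claim that its decomposition group is $\Gamma_P$. For $\sigma\in\Gamma_P$, the element $\sigma t$ has the same character as $t$, so $w'(\sigma t)\equiv2m+1\pmod{4m}$. Hence $w'\circ\sigma\geq w'$ on $S$. The same holds for $\sigma^{-1}$, which proves the claim. Proposition~\ref{prop:residue} now gives $e_{E'}=[A_0:B_P]$. As $Z$ has index two in the cyclic group $A_0$, we have $B_P\leq Z$ if and only if $e_{E'}$ is even. Lemma~\ref{lem:test} and \eqref{eq:eE} complete the proof.
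\end{proof}

\begin{remark}\label{rem:geometry}
The geometry can be read from $G$. Suppose that $G$ is abelian with eigenparameters $s,t$, and that $e_1,e_2$ are the orders of the inertia groups of the two axes. Then $R^{sh}$ is a Hirzebruch-Jung singularity of determinant $m=|G|/e_1e_2$, and the images of the axes lie at the two ends of its string. Conversely, such a configuration has a chart whenever $me_1e_2$ is prime to $p$: take the regular cyclic cover of \cite[Section~4]{CI24} and extract roots of its two toric parameters.

Suppose that $G=\mu_m\times D_8$, with $D_8$ acting on parameters $s,t$ by signed permutations. Then $S^{D_8}$ is regular with parameters $u=s^2+t^2$ and $v=s^2t^2$, and the branch curve is the tacnode $v(u^2-4v)=0$. So $R^{sh}$ has type $\frac1m(1,2)$. It has a resolution with exceptional curves $E$ and $E'$, of self-intersections $-\frac{m+1}2$ and $-2$.
\end{remark}

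If $\kappa$ is algebraically closed, then case (1) forces $G^d=1$, and case (2) cannot occur because $B_P=A_0$. We recover the classification of \cite{CI05}.

\section{Terminal Brauer classes on arithmetic surfaces}

In this section $\kappa=\bF_q$, and we make Theorem~\ref{thm:general} explicit. Let $\phi\in\Gamma$ lift the Frobenius. A regular cover with $G$ abelian is \emph{split} if $\phi$ acts trivially on $G^\vee$. Otherwise $G$ is not scalar, and $\phi$ interchanges its two eigencharacters $\chi_1,\chi_2$. We keep the notation $d,e_1,e_2,m$ of the previous section.

\begin{theorem}\label{thm:arith}
A class $\beta\in\Br(K)'$ is terminal if and only if it has a chart of one of the following types and satisfies the condition in the last column.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|l}
type & chart & indices & condition on $\beta$\\ \hline
I & split, $G^d$ cyclic & $\gcd(e_1,e_2)=d$ & order $m\lcm(e_1,e_2)$\\
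II & non-split, $G^d=\mu_m$ & $e_1=e_2=d\geq2$ & $e_E=md$\\
III & non-split, $G^d=\mu_m\times\{\pm1\}^2$, $m$ odd & $e_1=e_2=2d$ & $e_E=2md$\\
IV & non-split, $G^d=\frac1m(1,1+\frac m2)$, $8\mid m$ & $e_1=e_2=d$ & $e_E=md/2$\\
V & $G=\mu_m\times D_8$, $m$ odd & $2,2$ & Theorem~\ref{thm:general}(2)
\end{tabular}
\end{center}
For such $\beta$, the localised class $(\beta,g)$ is terminal if and only if $\mult H_g<1$. In types II--V this means that all $g_C=1$.

A regular cover of one of these types is the chart of a terminal class with the given $d$ if and only if $d\mid q-1$ in type I, and $d\mid q+1$ in types II--IV. In type V it is always the chart of a terminal class.
\end{theorem}

\begin{proof}
The assertions about $g$ follow from Theorem~\ref{thm:criterion}, since in types II--V the group $\Gamma$ fixes no point of $\bP$. As $G_\kappa$ has cohomological dimension one, the Hochschild--Serre spectral sequence gives an exact sequence
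\begin{equation}\label{eq:HS}
0\to H^1(G_\kappa,G^\vee)\to H^2(\Gamma,\mu)\to H^2(G,\mu)^{G_\kappa}\to0.
\end{equation}
For $G$ abelian, commutators identify $H^2(G,\mu)$ with $\Hom(\wedge^2G,\mu)$. A class in the kernel corresponds, up to sign, to its torsor $T_G$.

\emph{The split case.} Here $\phi$ acts on $T_{G^d}$ as translation by $b=c_{G^d}(\phi)$. So $\beta$ is terminal if and only if $b$ has order $|G^d|$. The class $d\beta$ lies in $H^1(G_\kappa,G^\vee)=G^\vee$. By additivity of $c_J$ for cyclic $J$, it is given by the character $\gamma\mapsto b(\gamma^d)$, so it has the same order as $b$. Also $d$ divides the order of $\beta$. Thus $\beta$ is terminal if and only if its order is $d|G^d|=me_1e_2/d$, and this forces $G^d$ to be cyclic. Now $G$ contains $(\bZ/n)^2$ if and only if $n\mid\gcd(e_1,e_2)$. So $G^d$ is cyclic if and only if $d=\gcd(e_1,e_2)$. This gives type I.

\emph{The non-split case.} Choose $\psi\in T_{G^d}$ and write $\phi\psi=\psi+b$. Then $\phi^2$ acts as translation by $b+\phi b$. For an eigenline $P$, the group $\Gamma_P$ is topologically generated by $G$ and $\phi^2$, so $B=B_P$ is the kernel of $b+\phi b$. Hence $G^d/B$ is cyclic. Write $\gamma^*$ for $\gamma$ with its diagonal entries interchanged. Then $(\phi b)(\gamma)=b(\gamma^*)$, so $B$ is stable under $*$ and contains $\gamma/\gamma^*$ for all $\gamma\in G^d$.

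Suppose that $\beta$ is terminal. By Lemma~\ref{lem:test} and \eqref{eq:BZ}, $B\leq\{\pm1\}$. If $G^d$ is scalar, we have type II, with $d\geq2$ because $G$ is not scalar. Otherwise $B=\{\pm1\}$ has order two, and all elements of $G^d$ have the form $\diag(\lambda,\pm\lambda)$. So the scalars in $G^d$ form a subgroup $\mu_{2n}$ of index two, and
$$G^d=\mu_{2n}\times\langle\diag(1,-1)\rangle\qquad\text{or}\qquad G^d=\tfrac1{4n}(1,2n+1).$$
In the first case $n$ is odd, because $G^d/B$ is cyclic. This is type III. In the second case $b+\phi b=(2n+2)b$ has order $2n$, so $n$ is even. This is type IV.

In each of these types $z=d\,|Z\cap G^d|$, which is the number in the last column. So the condition there is necessary by Lemma~\ref{lem:adapted}. Conversely, suppose $e_E=z$. Then $c_Z$ is surjective, and $|B\cap Z|\leq2$ by \eqref{eq:BZ}. By Lemma~\ref{lem:test}, we must show $B\leq Z$. In type II this is clear. In types III and IV we have $|B|\mid4$. In type IV the subgroup of order $4$ is scalar, so we are done. In type III, the only non-scalar possibility stable under $*$ is $B=\{\pm1\}^2$. Evaluating $b+\phi b$ at $\diag(1,-1)$ would then give $b(-1)=1$. So both $\phi$ and $G$ would act trivially on $T_{\{\pm1\}}$, contradicting the surjectivity of $c_Z$.

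The non-abelian case is Theorem~\ref{thm:general}(2).

\emph{Existence.} Let $G$ be abelian. Then $\phi$ acts on $\mu$ by $q$-th powers, and on $\wedge^2G$ by $\pm q^2$, with the plus sign in the split case. So an alternating pairing of order $d$ is invariant if and only if $d\mid q\mp1$. Such a pairing then lifts to a class $\beta$ by \eqref{eq:HS}. Adding classes from $H^1(G_\kappa,G^\vee)$, we may compose the action of $\phi$ on $T_{G^d}$ with any translation. In type I, we arrange that $b$ is a generator. In types II--IV, we arrange that $b=\chi_1$. In type II this is again a generator. In types III and IV, $b+\phi b=\det$ has kernel $\{\pm1\}$, and $b(-1)=-1$. In all cases $\phi$ is transitive.

In type V, the extension $D_{16}\to D_8$ gives the unique non-zero class in $H^2(G,\mu)$, and it has $c_Z(G)\neq0$. Lift it by \eqref{eq:HS}, and choose $\phi\in\Gamma_P$ for an eigenline $P$ of $A_0$. The argument for \eqref{eq:comm} shows that $c_{A_0}(\phi)$ is trivial on $-1$. Every character of $A_0/\{\pm1\}$ extends to $G$. So after adding a class from $H^1(G_\kappa,G^\vee)$, we may assume that $c_{A_0}(\phi)$ has kernel exactly $\{\pm1\}$. Then $B_P\leq Z$ and $c_Z$ is surjective. At the other eigenlines $d_{A_i}=2$, so the conditions of Lemma~\ref{lem:test} hold.

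In every type we have produced a fully twisted class. By Lemma~\ref{lem:adapted}, the given cover is its chart.
\end{proof}

Regular covers of each type exist whenever $|G|$ is prime to $q$, in both equal and mixed characteristic. Take for $S$ the strict henselisation at $(s,t)$ of $\bF_q[s,t]$ or of $W(\bF_q)[s,t]/(p-(st)^{|G|})$, with $G$ acting by monomial matrices. Let $\phi$ be the Frobenius on coefficients, composed in types II--IV with the interchange of $s$ and $t$. Together with Remark~\ref{rem:geometry}, this proves Theorem~\ref{thm:introArith}.

\begin{corollary}\label{cor:prime}
Suppose that $\beta\in\Br(K)'$ is terminal of prime order $\ell$. If $\ell$ is odd, then one of the following holds.
\begin{enumerate}
\item $R$ is regular, and $\beta$ ramifies on one regular curve.
\item $R$ is regular, and $\beta$ ramifies on a node, with secondary ramification.
\item $R$ is a Hirzebruch-Jung singularity of determinant $\ell$, and $\beta$ ramifies on no curve of $\Spec R$.
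\end{enumerate}
If $\ell=2$, there are exactly two further cases, both with $R$ regular: a node with conjugate branches and no secondary ramification, and a tacnode with secondary ramification.
\end{corollary}
\begin{proof}
In type I we have $m\lcm(e_1,e_2)=\ell$, which gives (1)--(3). In the other types $e_E$ divides $\ell$. This forces $(m,d)=(1,\ell)$ in type II, which belongs to (2). It forces $\ell=2$ and $m=d=1$ in type III, and $\ell=2$ and $m=1$ in type V. It excludes type IV.
\end{proof}

\begin{remark}
Cases (1)--(3) are those of \cite[Section~7]{CI21}. Note that the branches in (2) can be conjugate when $\ell\mid q+1$. The terminal tacnode was found in \cite[Section~9]{CI21}, where it is shown that its indices must be $(2,2l)$ with $l$ odd. Theorem~\ref{thm:general} shows that only $l=1$ occurs.
\end{remark}

\section{Contraction theorems}

In this section the residue fields are again arbitrary. We prove the Castelnuovo contraction theorem, and then classify the contractions. A \emph{projective curve} is a proper curve over a closed point of the base.

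\begin{theorem}\label{thm:Castelnuovo}
Let $(Y,\beta)$ be a terminal Brauer log pair, and $F\subset Y$ an irreducible projective curve with $K_{Y,\beta}.F<0$ and $F^2<0$. Then there is a contraction $f\colon Y\to X$ of $F$, and $(X,\beta)$ is terminal.
\end{theorem}
\begin{proof}
Let $h\colon W\to Y$ resolve the singular points on $F$, and write $h^*K_{Y,\beta}=K_W+\Delta_W$. The coefficients of $\Delta_W$ are less than $1$. The components $E_i$ of $h^{-1}(F)$ form a connected negative definite configuration. Let $B$ be the part of $\Delta_W$ supported on them. Then $\Delta_W-B$ is effective, so $(K_W+B).E_i\leq h^*K_{Y,\beta}.E_i\leq0$. By Lemma~\ref{lem:contract} we can contract $h^{-1}(F)$, and this contraction factors through $Y$.

Write $K_{Y,\beta}=f^*K_{X,\beta}+bF$. Intersecting with $F$ gives $b>0$. Every other exceptional curve therefore has b-discrepancy over $X$ at least as large as over $Y$.
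\end{proof}

Now let $(X,\beta)$ be terminal and $x\in X$ a point. Let $(\beta,g)$ be the localised class at $x$, with chart $S$ and distinguished exceptional curve $E$. As $x$ is a rational singularity, we may take a resolution of $x$ containing $E$ and contract all other exceptional curves \cite[Theorem~27.1]{Lip}.

\begin{definition}
The resulting morphism $f\colon Y\to X$ is the \emph{$\beta$-blowup} of $X$ at $x$.
\end{definition}

The only valuation above $E$ is that of $\bP$. So the base change of $Y$ to $R^{sh}$ is the quotient by $G$ of the blowup of $\Spec S$ at $\fm$.

\begin{theorem}\label{thm:blowup}
The pair $(Y,\beta)$ is terminal. Let $f'\colon Y'\to X$ be a proper birational morphism, with $(Y',\beta)$ terminal, which is not an isomorphism over $x$. Then $f'$ factors through $f$. In particular, if $f'$ has only one exceptional curve, then it is isomorphic to $f$.
\end{theorem}
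\begin{proof}
We compute discrepancies over the henselisation $R$. Let $F\neq E$ be an exceptional curve over $x$, and use the notation of Proposition~\ref{prop:mult}. Then $l\geq2$. Choose a curve in $\Spec S$ whose strict transform misses the $\Gamma$-orbit of $x_2$. Let $H_0$ be the positive multiple of its image in $\Spec R$ for which $H=H_g+H_0$ has $\mult H=1$. Then $b_E(H)=0$, so
$$K_{Y,\beta}+f^{-1}_*H_0=f^*(K_{X,\beta}+H_0).$$
As $f^{-1}_*H_0$ misses the centre of $F$, the b-discrepancy of $F$ over $Y$ is $b_F(H)$. We have $N_ih_i\leq1$ for all $i$. Only $H_g$ contributes to $h_2$, so $N_2h_2\leq\mult H_g<1$. Proposition~\ref{prop:mult} gives $b_F(H)>0$. Thus $(Y,\beta)$ is terminal.

We next show that $E$ is a curve on $Y'$. Suppose instead that its centre is a point $y$. Choose another closed point of the fibre over $x$, and a non-exceptional irreducible curve $C'$ through it. This curve is finite over the Hensel ring $R$, so it is local and misses $y$. Choose $\lambda>0$ so that $H=H_g+\lambda f'_*C'$ has $\mult H=1$. By Proposition~\ref{prop:mult},
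$$K_{Y',\beta}+\lambda C'=f'^*(K_{X,\beta}+\lambda f'_*C')+D$$
with $D$ effective. Let $b'$ be the b-discrepancy of $E$ over $Y'$, which is positive. As $C'$ misses $y$, we obtain
$$0=b_E(H)=b'+\ord_E(D)>0,$$
a contradiction.

Finally, consider the normalised graph of $Y'\dashrightarrow Y$. A curve on it which is contracted in $Y'$ is exceptional over $X$ and is not contracted in $Y$, so it must be $E$. Hence there is no such curve, and $Y'\to Y$ is a morphism by Zariski's main theorem. If $f'$ has only one exceptional curve, then this morphism is finite, so it is an isomorphism.
\end{proof}

Induction on the number of exceptional curves now gives Zariski factorisation.

\begin{corollary}
Every proper birational morphism between $\beta$-terminal surfaces is a composite of $\beta$-blowups. Every contraction in Theorem~\ref{thm:Castelnuovo} is a $\beta$-blowup.
\end{corollary}

It remains to describe the $\beta$-blowup. Let $g_0$ be the largest of the $g_C$ at $x$, and compute intersection numbers over $\kappa$.

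\begin{theorem}\label{thm:shape}
On the $\beta$-blowup $Y$ we have
$$e_E=z,\qquad E^2=-\frac{z^2}{|G|},\qquad K_{Y,\beta}.E=-\frac z{g_0|G|}.$$
After base change to $R^{sh}$, the singularities of $Y$ along $E$ are as follows.
\begin{enumerate}
\item If $G$ is abelian, they are two Hirzebruch-Jung singularities of determinants $me_1/z$ and $me_2/z$. Determinant $1$ means a regular point.
\item If $G=\mu_m\times D_8$, there is a single singularity, of type $A_1$.
\end{enumerate}
In particular, on an arithmetic surface, $Y$ is regular along $E$ in types II and III. It has one $A_1$ point of degree two in type IV, and one rational $A_1$ point in type V.
\end{theorem}
\begin{proof}
We know that $e_E=z$. The curve $E$ pulls back to $z\bP$, which gives $E^2$. By Proposition~\ref{prop:mult}, $b_E(H_g)=1/g_0z$, which gives $K_{Y,\beta}.E$.

Let $P\in\bP$. As $Z$ acts by reflections along $\bP$, the quotient is regular below $P$ if $G_P=Z$. Otherwise, choose eigenparameters $s,t$ for $G_P$ such that $t$ and $s/t$ are parameters at $P$. The quotient by $Z$ has parameters $t^z$ and $s/t$, and the cyclic group $G_P/Z$ acts faithfully on $s/t$. The reflections in $G_P/Z$ are thus the elements which fix $t^z$. They form the isomorphic image of the inertia group of $s=0$, of order $e$ say. So the quotient is a Hirzebruch-Jung singularity of determinant $|G_P|/ze$.

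For abelian $G$, this gives (1), since $|G|=me_1e_2$. For $\mu_m\times D_8$, there are three orbits of points with $G_P\neq Z$. Each has $|G_P|=2z$, and the values of $e$ are $1,2,2$. This gives (2). The last assertions follow from the values of $z=e_E$ in Theorem~\ref{thm:arith}.
\end{proof}

\section{A wildly ramified example}

In this section we show that the hypothesis on the order of $\beta$ cannot simply be dropped from Theorem~\ref{thm:introBlowup}. For any Brauer class, one can define $e_F$ as the ramification index of the underlying division algebra over the completion at $F$. This agrees with the earlier definition when the order is prime to the residue characteristics. We keep the formula for $\Delta_{X,\beta}$.

\begin{example}
Let $X=\Spec\bF_2[s,t]$, and let $\beta$ be the class of the quaternion order
$$\Lambda=\bF_2\langle\xi,\eta\rangle/(\xi\eta+\eta\xi+\xi^2),\qquad s=\xi^2,\quad t=\eta^2.$$
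It is Azumaya away from the curve $C\colon s=0$. For coprime $a\geq b\geq0$, let $F_{a,b}$ be the curve given by the monomial valuation with weights $(a,b)$, so $C=F_{1,0}$. Give $\xi,\eta$ the weights $a/2,b/2$. The associated graded ring is $\Lambda$ if $a=b$, and a polynomial ring if $a>b$. Both are domains, so the valuation extends to the division algebra with value group $\frac12\bZ$. Hence every $F_{a,b}$ has ramification index $2$.

Consider a simple normal crossing boundary with coefficients at most $\frac12$ on a regular surface. Blowing up a crossing of two curves of coefficient $\frac12$ gives an exceptional curve with $\delta=1$. All other exceptional curves have $\delta>1$, and so have positive b-discrepancy. In particular $(X,\beta)$ is terminal.

Let $Y_1$ and $Y_2$ be the weighted blowups of the origin which extract $F_{1,1}$ and $F_{2,1}$. Over $Y_1$, the only curve to check is $F_{2,1}$, and its b-discrepancy is $\frac12$. The minimal resolution of $Y_2$ extracts $F_{1,1}$, with $\delta=\frac34$ and b-discrepancy $\frac14$. On this resolution the crepant boundary is $\frac12C+\frac12F_{2,1}+\frac14F_{1,1}$. The only other curve to check is $F_{3,1}$, and its b-discrepancy is $\frac12$. So $Y_1$ and $Y_2$ are distinct terminal models, each with a single exceptional curve over the origin.
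\end{example}

We do not know whether uniqueness is restored for wild classes if the boundary is instead defined by the different of a maximal order.

\end{document}
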